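\documentclass[3p,times,number]{elsarticle}
\usepackage{amsmath,amssymb,bm,slashed}
\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}
\title{The Glashow resonance and its background in $W$ plus meson production at lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Glashow resonance, $\bar\nu_ee^-\to W^-$, requires PeV antineutrinos if the target electron is at rest. Alikhanov has proposed to excite it instead in $e^+e^-\to W^-\rho^+$ and has estimated the rate from neutrino exchange in the leading logarithmic approximation. How large is the full Standard Model cross section, and what part of it is the resonance? We show that the partial waves with $J\geq2$ are fixed by the residue of the neutrino pole, and obtain their cross section in closed form, exactly in the meson mass and to all orders in QCD. We then calculate the remaining $J=1$ amplitudes for all helicities, each at its leading power, including the $O(\alpha_s)$ correction to the lowest conformal wave. The full $W\rho$ cross section exceeds the earlier estimate by a factor of about 260 at the $Z$ pole and 60 at 125~GeV, and the $W\pi$ channel is not helicity-suppressed. The resonant waves give only 0.2\% and 1.3\% of the $W\rho$ rate at these energies, but 75\% and 94\% of the rate for transversely polarized $\rho$. Summing over hadronic states lighter than 10~GeV raises the resonant cross section at 125~GeV by almost four orders of magnitude, to about 0.1~fb.
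\end{abstract}
\end{frontmatter}

\section{Introduction}

An electron antineutrino can annihilate with an electron into an on-shell $W^-$ boson~\cite{glashow}. On atomic electrons this takes an energy of 6.3~PeV, so the process is studied with cosmic neutrinos, and candidate events are very rare~\cite{icecube}. A charged lepton beam offers another route, because its particles turn into neutrinos by emitting a charged state. Emission of a $W$ boson has been considered in~\cite{alikhanov_eff} and underlies the neutrino distributions used for muon colliders~\cite{han,bigaran}.

Alikhanov~\cite{alikhanov} pointed out that emission of a light vector meson does the same at much lower energies. For a meson $M$ of mass $m$ and decay constant $f$, the equivalent particle approximation (EPA) gave him
\begin{equation}\label{eq:epa}
\sigma_{\rm EPA}(e^+e^-\to W^-M^+)=\sigma_0\,\frac{m^2}{2s}\,\frac{1+r^2}{1-r}\ln\frac{s}{m^2},
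\qquad
\sigma_0\equiv\frac{G_F^3|V|^2f^2m_W^2}{\sqrt2\,\pi},
\end{equation}
where $r=m_W^2/s$ and $V$ is the Cabibbo--Kobayashi--Maskawa matrix element. Annihilation through $\gamma$ and $Z$ was argued to be minor, and the pion channel was expected to be helicity-suppressed.

One ingredient of the annihilation amplitude is known. The on-shell decay $Z\to WM$ was calculated at tree level by Manohar~\cite{manohar} and by Grossman, K\"onig and Neubert~\cite{gkn}. QCD corrections have been estimated for the inclusive decay $Z\to Wu\bar d$~\cite{zwud}. We are not aware of a complete calculation of $e^+e^-\to WM$, or of a QCD correction to the exclusive decay.

It is then natural to ask whether the resonance can be separated from the rest of the reaction, and how the two parts compare. In this article we separate them by total angular momentum. The resonant cross section is given by~\eqref{eq:sigmaG}. It has the same leading logarithm as~\eqref{eq:epa}, but is exact in the meson mass and extends to any hadronic final state. The other amplitudes are given by~\eqref{eq:T1}--\eqref{eq:T4}. Their contribution survives as $m\to0$, so that~\eqref{eq:epa} turns out to be a power correction to the total rate.

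We work at the lowest electroweak order, with massless leptons and a stable $W$ boson. Further approximations are stated where they are made.

\section{Initial state meson emission}\label{sec:emission}

Consider the reaction
\begin{equation}\label{eq:reaction}
e^-(p_1)\,e^+(p_2)\to W^-(q)\,M^+(k)
\end{equation}
in the center-of-mass frame. Let the meson move along the $z$ axis and the positron at an angle $\theta$ to it in the $xz$ plane. We put $y=\sin^2(\theta/2)$, and a bar over a number means its complement, $\bar y=1-y$. Define $\alpha$ and $\beta$ by $q^0+q^3=\alpha\sqrt s$ and $k^0-k^3=\beta\sqrt s$. Then
\begin{equation}
\alpha\bar\beta=r,\qquad \bar\alpha\beta=\frac{m^2}{s},\qquad
\Delta\equiv1-\alpha-\beta=\frac{2|\bm k|}{\sqrt s}.
\end{equation}
For a light meson, $\alpha\to r$ and $\Delta\to1-r$.

Let $\kappa$ and $\lambda$ be the $z$ components of the spins of $M$ and $W$, and let $j=\kappa+\lambda$. The polarization vectors are $e_\kappa$ and $\epsilon_\lambda$. The transverse ones are $(0,\bm e_\pm)$ with $\bm e_\pm=\mp(1,\pm i,0)/\sqrt2$, and the longitudinal ones are boosted from $\bm e_0=(0,0,1)$. We write $h=+1$ for a left-handed electron and $h=-1$ for a right-handed one. With $g^2=4\sqrt2G_Fm_W^2$, the amplitude and the unpolarized cross section are normalized as
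\begin{equation}\label{eq:norm}
\mathcal M=\frac{g^3Vf}{2\sqrt s}\,\mathcal A,\qquad
\frac{d\sigma}{dy}=\frac{\Delta}{64\pi s}\sum|\mathcal M|^2=\sigma_0\,r^2\Delta\sum_{h,\kappa,\lambda}|\mathcal A|^2 .
\end{equation}

The meson couples to a virtual $W$ through $H^\mu=\langle M|\bar u\gamma^\mu P_Ld|0\rangle$, where $P_L=(1-\gamma^5)/2$. Up to a phase, $H=fm\,e^*_\kappa/2$ for spin one and $H=fk/2$ for spin zero. Neutrino exchange contributes only for $h=+1$:
\begin{equation}\label{eq:Mnu}
\mathcal M_\nu=-\frac{g^2}{2t}\,\bar v(p_2)\,\slashed w\,(\slashed k-\slashed p_2)\,\slashed\epsilon^*P_L\,u(p_1),
\qquad w=-\frac{gV}{\sqrt2\,(m_W^2-m^2)}\,H,
\end{equation}
where $t=(k-p_2)^2$. For spin zero, $m_W^2-m^2$ is replaced by $m_W^2$.

If $w\propto k$, the Dirac equation gives
\begin{equation}\label{eq:contact}
\bar v(p_2)\,\slashed k\,(\slashed k-\slashed p_2)=t\,\bar v(p_2).
\end{equation}
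Thus helicity suppression removes the neutrino \emph{pole} from pion emission. It leaves a contact amplitude which contains neither the lepton mass nor the meson mass.

For spin one we use two-component spinors. For a four-vector $n$, let $\hat n=n^0-\bm n\cdot\bm\tau$ and $\tilde n=n^0+\bm n\cdot\bm\tau$, where $\bm\tau$ are the Pauli matrices, and let $\tau_\pm=(\tau_1\pm i\tau_2)/2$. The spinor chain in~\eqref{eq:Mnu}, with $w$ replaced by $e_\kappa^*$, equals $sX_{\kappa\lambda}$, where
\begin{gather}
X_{\kappa\lambda}=\begin{pmatrix}-\sqrt y&\sqrt{\bar y}\end{pmatrix}\tilde e^*_\kappa\,K\,\tilde\epsilon^*_\lambda
\begin{pmatrix}\sqrt{\bar y}\\ \sqrt y\end{pmatrix},
\qquad
K=\frac{\hat k-\hat p_2}{\sqrt s}=\begin{pmatrix}\beta-y&\sqrt{y\bar y}\\ \sqrt{y\bar y}&y-\alpha\end{pmatrix},
\label{eq:X}\\
\tilde e^*_\pm=\tilde\epsilon^*_\pm=\mp\sqrt2\,\tau_\mp,\qquad
\tilde e^*_0=\frac{{\rm diag}(\bar\alpha,-\beta)}{\sqrt{\bar\alpha\beta}},\qquad
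\tilde\epsilon^*_0=\frac{{\rm diag}(\alpha,-\bar\beta)}{\sqrt{\alpha\bar\beta}} .
\label{eq:pol}
\end{gather}
Here the star conjugates the vector and does not act on $\bm\tau$. Since $t=s\det K$, we have
\begin{equation}
t=-s\Delta\,(y+y_0),\qquad y_0=\frac{\alpha\beta}{\Delta}\simeq\frac{r\,m^2}{s(1-r)^2}.
\end{equation}
Multiplying out~\eqref{eq:X} gives
\begin{equation}\label{eq:Anu}
\mathcal A_\nu=-\frac{m\sqrt s}{2\sqrt2\,(m_W^2-m^2)\,\Delta}\;\frac{\sqrt{\omega_j(y)}\;P_{\kappa\lambda}(y)}{y+y_0},
\qquad \omega_j=y^{|j-1|}\,\bar y^{|j+1|},
\end{equation}
with the polynomials $P_{\kappa\lambda}$ of Table~\ref{tab:P}. For $\alpha=\beta$ their values at the pole reproduce the pole terms of the $e^+e^-\to W^+W^-$ amplitudes~\cite{hpzh}.

\begin{table}[t]
\centering
\caption{The polynomials in~\eqref{eq:Anu} and their values at the neutrino pole.}
\label{tab:P}
\renewcommand{\arraystretch}{1.4}
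\begin{tabular}{c|c|c}\hline
$\kappa\lambda$&$P_{\kappa\lambda}(y)$&$-\Delta\,P_{\kappa\lambda}(-y_0)/2$\\ \hline
$\pm\pm$&$\pm2$&$\mp\Delta$\\
$+-$&$2(y-\beta)$&$\beta\bar\beta$\\
$-+$&$2(y-\alpha)$&$\alpha\bar\alpha$\\
$+0$&$\sqrt{2/(\alpha\bar\beta)}\,[\alpha(y-\beta)+\bar\beta y]$&$\beta\sqrt{2\alpha\bar\beta}$\\
$0+$&$\sqrt{2/(\bar\alpha\beta)}\,[\beta(y-\alpha)+\bar\alpha y]$&$\alpha\sqrt{2\bar\alpha\beta}$\\
$-0$&$\sqrt{2/(\alpha\bar\beta)}\,[\bar\beta(y-\alpha)-\alpha\bar y]$&$\bar\alpha\sqrt{2\alpha\bar\beta}$\\
$0-$&$\sqrt{2/(\bar\alpha\beta)}\,[\bar\alpha(y-\beta)-\beta\bar y]$&$\bar\beta\sqrt{2\bar\alpha\beta}$\\
$00$&$[\alpha\bar\alpha(y-\beta)+\beta\bar\beta(y-\alpha)+\bar\alpha\bar\beta y-\alpha\beta\bar y]/\sqrt{\alpha\bar\alpha\beta\bar\beta}$&$2\sqrt{\alpha\bar\alpha\beta\bar\beta}$\\ \hline
\end{tabular}
\end{table}

\section{Resonant partial waves}\label{sec:resonant}

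In every graph of order $g^3$ other than~\eqref{eq:Mnu}, the leptons annihilate into a single $\gamma$ or $Z$. Such graphs depend on $\theta$ only through the lepton current
\begin{equation}\label{eq:ell}
\ell^\mu=\sqrt{2s}\sum_jd^1_{jh}(\theta)\,(0,\bm e_j)^\mu,\qquad
d^1_{11}=\bar y,\quad d^1_{01}=\sqrt{2y\bar y},\quad d^1_{-1,1}=y .
\end{equation}
They therefore have total angular momentum $J=1$, whatever the strong interaction does in the final state. This property is familiar from $W$ pair production~\cite{hpzh}. Write the $J=1$ part of the full amplitude $\mathcal A$ as $T_{\kappa\lambda}d^1_{jh}(\theta)$. Orthogonality of the $d$ functions gives
\begin{equation}\label{eq:split}
\sigma=\sigma_G+\frac{\sigma_0}{3}\,r^2\Delta\sum_{h,\kappa,\lambda}|T_{\kappa\lambda}|^2,
\end{equation}
where $\sigma_G$ collects the waves with $J\geq2$. Both terms are gauge invariant, since they are defined from the full amplitude.

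There is a precise sense in which $\sigma_G$ is the Glashow resonance. The polynomials in Table~\ref{tab:P} are constant for $|j|=2$ and linear for $|j|\leq1$. In the second case,
\begin{equation}\label{eq:fractions}
\frac{P(y)}{y+y_0}=P'+\frac{P(-y_0)}{y+y_0},
\end{equation}
and the constant $P'$ contributes only to $J=1$, because $\sqrt{\omega_j}\propto d^1_{j1}$. Hence all waves with $J\geq2$ are fixed by the residue at $t=0$, as in the Froissart--Gribov representation. At $t=0$ the matrix $K$ is the outer product of two massless spinors. The residue is thus the product of the \emph{on-shell} amplitudes for $e^+\to\bar\nu_eM^+$ and $\bar\nu_ee^-\to W^-$, continued to $y=-y_0$.

To find $\sigma_G$, we subtract from $\sqrt{\omega_j}/(y+y_0)$ its projection on $\sqrt{\omega_j}$. The squared norm of the remainder is
\begin{equation}
\Omega_j=\int_0^1\frac{\omega_j\,dy}{(y+y_0)^2}
-\left(\int_0^1\frac{\omega_j\,dy}{y+y_0}\right)^{2}\Big/\int_0^1\omega_j\,dy .
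\end{equation}
For $|j|=2$ there is no $J=1$ wave and the second term is omitted. With $Y=1+y_0$ and $L=\ln(Y/y_0)$, the integrals are
\begin{equation}\label{eq:Omega}
\begin{aligned}
\Omega_2&=Y^2(4Y-3)L-4Y^2+Y+\tfrac16,\\
\Omega_1&=1+Y/y_0-2YL-3\left(Y^2L-Y-\tfrac12\right)^2,\\
\Omega_0&=(Y+y_0)L-2-6\left(y_0YL-y_0-\tfrac12\right)^2,\\
\Omega_{-1}&=1+y_0/Y-2y_0L-3\left(y_0^2L-y_0+\tfrac12\right)^2,\\
\Omega_{-2}&=y_0^2(4y_0+3)L-4y_0^2-y_0+\tfrac16 .
\end{aligned}
\end{equation}
Inserting~\eqref{eq:Anu} into~\eqref{eq:norm}, we arrive at
\begin{equation}\label{eq:sigmaG}
\sigma_G=\sigma_0\,\frac{m^2}{2s}\,\frac{\Phi}{\Delta\,(1-m^2/m_W^2)^2},
\end{equation}
where $\Phi=\frac14\sum_{\kappa,\lambda}P^2_{\kappa\lambda}(-y_0)\,\Omega_{\kappa+\lambda}$. With $A=\alpha\bar\alpha$ and $B=\beta\bar\beta$, this is
\begin{equation}\label{eq:Phi}
\Phi=\Omega_2+\Omega_{-2}+\frac{(A^2+4AB+B^2)\,\Omega_0+2(A+B)\left(\alpha\beta\,\Omega_1+\bar\alpha\bar\beta\,\Omega_{-1}\right)}{\Delta^2}.
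\end{equation}
The result holds for any spin-one meson and any energy above threshold. It holds to all orders in QCD, because hadrons enter~\eqref{eq:Mnu} only through $H$. For a spin-zero meson, \eqref{eq:contact} gives $\sigma_G=0$.

For $m\to0$ at fixed $r$,
\begin{equation}\label{eq:Phi0}
\Phi=(1+r^2)\ln\frac{s(1-r)^2}{r\,m^2}-\frac83+\frac52\,r-\frac72\,r^2+O(y_0L^2).
\end{equation}
The leading logarithm of~\eqref{eq:epa} is thereby confirmed for $\sigma_G$. The scale in the logarithm and the constant terms are now fixed as well. At the $Z$ pole they halve the result for the $\rho$ meson.

The derivation never required $M$ to be a single particle. At a given invariant mass the weak current creates states of spin one and zero, and only the former contribute to $\sigma_G$. The sum over all hadronic states is therefore obtained from~\eqref{eq:sigmaG} by the replacement $|V|^2f^2\to\int\varrho(m^2)\,dm^2$, where $\varrho$ is the sum of the spin-one vector and axial spectral functions weighted with $|V|^2$. For two doublets of free massless quarks, $\varrho=1/\pi^2$. In this approximation, and using~\eqref{eq:Phi0}, a jet of mass below $m_{\max}$ gives
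\begin{equation}\label{eq:jet}
\sigma_G^{\rm jet}\simeq\frac{G_F^3\,m_{\max}^4}{4\sqrt2\,\pi^3}\,\frac{r}{1-r}
\left[(1+r^2)\left(\ln\frac{s(1-r)^2}{r\,m_{\max}^2}+\frac12\right)-\frac83+\frac52\,r-\frac72\,r^2\right].
\end{equation}
Here $m_{\max}$ must lie well above the charm threshold and well below the jet energy.

\section{CP symmetry and lepton universality}

At this order the CP conjugate reaction $e^+e^-\to W^+M^-$ has the same cross section as~\eqref{eq:reaction}. Its $J\geq2$ waves are fixed by $\nu_ee^+\to W^+$. Likewise, \eqref{eq:sigmaG} describes $\bar\nu_\mu\mu^-\to W^-$ in $\mu^+\mu^-$ collisions, provided $m_\mu^2\ll m^2$.

The total rate at a muon collider tuned to the Higgs pole is different. Higgs exchange adds a $J=0$ wave, with a peak cross section $4\pi\,\mathcal B(H\to\mu\mu)\,\mathcal B(H\to WM)/m_H^2$. Since $\mathcal B(H\to W\rho)$ is of order $10^{-5}$~\cite{imt}, this is a sizable fraction of a femtobarn before the beam energy spread is included. It does not affect $\sigma_G$, and it is absent from the formulae below.

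\section{Nonresonant background}\label{sec:background}

We now calculate the $J=1$ amplitudes, each to its leading power in $m$. Exchange of $\gamma$ and $Z$ couples the current~\eqref{eq:ell} to a particle of weak isospin $T_3$ and charge $Q$ with the strength $g^2[aT_3+b(Q-T_3)]/s$, where
\begin{equation}\label{eq:ab}
a=-s_W^2+g_h\chi,\qquad b=-s_W^2-\frac{s_W^2}{c_W^2}\,g_h\chi,\qquad \chi=\frac{s}{s-m_Z^2}.
\end{equation}
Here $c_W^2=1-s_W^2=m_W^2/m_Z^2$, $g_{+}=s_W^2-\frac12$ and $g_-=s_W^2$. In the final amplitudes we add $im_Z\Gamma_Z$ to the denominator of $\chi$.

The first contribution comes from the $\gamma WW$ and $ZWW$ vertices, with the virtual $W^+$ turning into the meson:
\begin{equation}\label{eq:M3}
\mathcal M_3=-\frac{g^2a}{s}\left[(2q+k)\cdot w\;\ell\cdot\epsilon^*+2\,k\cdot\ell\;w\cdot\epsilon^*-2\,k\cdot\epsilon^*\;w\cdot\ell\right].
\end{equation}
For a pseudoscalar meson, and at leading power for a longitudinal vector meson, $H=fk/2$. The last two terms then cancel, and~\eqref{eq:contact} gives
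\begin{equation}\label{eq:cancel}
\mathcal M_\nu+\mathcal M_3=\frac{g^3Vf}{2\sqrt2\,m_W^2}\left[\frac{\delta_{h,+}}2+(1-r)\,a\right]\ell\cdot\epsilon^*
=-\frac{g^3Vf}{2\sqrt2\,s}\;b\;\ell\cdot\epsilon^* .
\end{equation}
The second equality follows from $\delta_{h,+}/2+a=g_h(\chi-1)=rg_h\chi/c_W^2$. Neutrino exchange thus takes part in a gauge cancellation, which leaves only the hypercharge coupling $b$. Equation~\eqref{eq:cancel} contributes $b$ to $T_{0\pm}$ and $b(1+r)/(2\sqrt r)$ to $T_{00}$.

For a transverse meson it is convenient to extract a factor $m/\sqrt s$ from $T_{\pm\mp}$ and a factor $m/m_W$ from $T_{\pm0}$. In these units~\eqref{eq:M3} contributes $-a(1-r)/r$ to all four amplitudes. Neutrino exchange contributes $3\int_0^1\mathcal A_\nu\,d^1_{j1}\,dy$, which by Table~\ref{tab:P} equals, in the same units,
\begin{equation}\label{eq:n}
(n_{+-},\,n_{-+},\,n_{+0},\,n_{-0})=\frac{\delta_{h,+}}{2r(1-r)}\,(-1,\;3r-1,\;-1-r,\;2r-1).
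\end{equation}

The second contribution arises when the neutral boson creates a quark pair and the $W$ is radiated from the quark line. For a final quark $u(k_1)$ and antiquark $\bar d(k_2)$,
\begin{equation}\label{eq:Mq}
\mathcal M_q=\frac{g^3V}{\sqrt2\,s}\,\bar u(k_1)\left[c_u\,\slashed\ell\,\frac{\slashed k_2+\slashed q}{(k_2+q)^2}\,\slashed\epsilon^*
-c_d\,\slashed\epsilon^*\frac{\slashed k_1+\slashed q}{(k_1+q)^2}\,\slashed\ell\right]P_L\,v(k_2),
\qquad c_{u,d}=\pm\frac a2+\frac b6 .
\end{equation}
The quark virtualities are at least $m_W^2$. We therefore use the light-cone operator product expansion with massless quarks, as is standard for hard exclusive processes~\cite{erbl,gkn}. Its operators fall into conformal families~\cite{muller}. We keep the lowest one, which consists of the weak current and its total derivatives. For $\kappa=0$ it corresponds to the asymptotic distribution amplitude $6x\bar x$. The effect of the next family is evaluated in Section~\ref{sec:numerics}.

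The contribution of the lowest family is linear in $H$, with a coefficient that is independent of the state. We can thus calculate it with a free quark pair of the same $k$ and $H$. In the free theory the bilinear primary operators are conserved currents, and the one of spin $n$ creates only pairs of spin $n$. Projecting the pair on spin one therefore selects exactly the family we need.

Let $\mathcal J^\mu=\bar u(k_1)\gamma^\mu P_Lv(k_2)$ and $p=k_1+q$. By the Fierz identity, the numerator of the $c_d$ term in~\eqref{eq:Mq} is $\frac12{\rm tr}[\hat{\mathcal J}\,\tilde\epsilon^*\hat p\,\tilde\ell]$. In the rest frame of the pair, let $\bm n$ be the direction of the quark, with $n_z=2x-1$. There $\bm{\mathcal J}$ is proportional to the conjugate polarization vector of helicity $-1$ along $\bm n$. The spin-one projection is the average over $\bm n$ with the substitution
\begin{equation}
\bm{\mathcal J}\to\tfrac32\left[\bm H-\bm n\,(\bm n\cdot\bm H)+i\,\bm n\times\bm H\right],
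\end{equation}
which is normalized so that $\bm{\mathcal J}$ averages to $\bm H$. Up to terms of order $m^2$, we have $p=p_\parallel+m\,n_\perp/2$ with $p_\parallel=xk+q$, and $p^2=sD$ with $D=x+r\bar x$. The azimuthal average gives
\begin{equation}\label{eq:proj}
\mathcal J^\mu p^\nu\to\int_0^1dx\times
\begin{cases}
6x\bar x\,H^\mu p_\parallel^\nu,&\kappa=0,\\
3\bar x^2\,(H^\mu p_\parallel^\nu+x\,k^\mu H^\nu),&\kappa=+,\\
3x^2\,(H^\mu p_\parallel^\nu-\bar x\,k^\mu H^\nu),&\kappa=-.
\end{cases}
\end{equation}
The traces follow from~\eqref{eq:pol}, $\hat p_\parallel=\sqrt s\,{\rm diag}(1,D)$ and $\hat k=\sqrt s\,{\rm diag}(0,1-r)$. The $c_u$ term gives the same traces with $x\leftrightarrow\bar x$ and reversed spin projections. Hence
\begin{equation}\label{eq:Tq}
T^q_{\kappa\lambda}=\int_0^1\frac{dx}{D}\left(c_u\,N_{-\kappa,-\lambda}-c_d\,N_{\kappa\lambda}\right),
\end{equation}
with the numerators listed in Table~\ref{tab:N}. All the integrals reduce to
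\begin{equation}\label{eq:I}
I=\int_0^1\frac{6x\bar x}{D}\,dx=\frac{3(1-r^2)+6r\ln r}{(1-r)^3},\qquad I_1=I-1,\qquad I_2=1-rI .
\end{equation}

\begin{table}[t]
\centering
\caption{Numerators in~\eqref{eq:Tq} and their integrals, for quarks and for auxiliary scalar quarks. Each entry is to be multiplied by the factor in the second column.}
\label{tab:N}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|cc|cc}\hline
&&\multicolumn{2}{c|}{Quarks}&\multicolumn{2}{c}{Scalars}\\
$\kappa\lambda$&Factor&$N$&$\int N\,dx/D$&$N$&$\int N\,dx/D$\\ \hline
$0+$&$1$&$6x\bar x(1-r)$&$I_1+I_2$&$0$&$0$\\
$0-$&$1$&$0$&$0$&$0$&$0$\\
$00$&$(1-r)/(2\sqrt r)$&$6x\bar xD$&$1$&$6x\bar x(1+r-2D)$&$I_1-I_2$\\
$+-$&$m/\sqrt s$&$-3\bar x^2D$&$-1$&$6x\bar x(1-D)$&$I_1$\\
$-+$&$m/\sqrt s$&$3x^2(2-D)$&$1+I_2$&$6x\bar x(1-D)$&$I_1$\\
$+0$&$m/m_W$&$3\bar x^2(D-2r)$&$I_1-1$&$6x\bar x(D-r)$&$I_2$\\
$-0$&$m/m_W$&$3x^2D$&$1$&$6x\bar x(D-r)$&$I_2$\\ \hline
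\end{tabular}
\end{table}

The $O(\alpha_s)$ correction to~\eqref{eq:Tq} needs no new loop integral. We follow the idea of M\"uller and collaborators~\cite{muller}, who normalized the conformal expansion of $\gamma^*\gamma^*\to\pi^0$ by deep inelastic scattering. That process involves only a parity-odd structure, whereas we also need the parity-even ones.

Through $O(\alpha_s)$, correlators of quark currents in massless QCD are conformally invariant, because the running of the coupling and the gluonic axial anomaly first matter at $O(\alpha_s^2)$. The contribution of the lowest family is then determined by the two- and three-point functions of the currents. In four dimensions, a conformal three-point function of conserved vector currents has exactly three independent structures~\cite{cft}. Two are parity even and antisymmetric in flavor, and are realized by free fermions and by free scalars. The third is parity odd and symmetric in flavor, and is realized by free chiral fermions.

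In~\eqref{eq:Tq}, the antisymmetric part multiplies $a$ and the symmetric part multiplies $b$. The corrected $a$ term must therefore be $C_1$ times the quark result plus $C_S$ times the result for scalar quarks. The corrected $b$ term must be $C_3$ times the quark result. The three constants do not depend on the kinematics or on the helicities.

We fix them in forward scattering, where total derivatives drop out. The current commutator is not renormalized, which is the content of the Adler sum rule, so $C_1+C_S=1$. Scalar quarks do not contribute to the structure functions $F_1$ and $F_3$. Thus $C_1$ and $C_3$ are the coefficients in the unpolarized Bjorken and Gross--Llewellyn Smith sum rules~\cite{sumrules}:
\begin{equation}\label{eq:C}
C_1=\int_0^1\left(F_1^{\bar\nu p}-F_1^{\nu p}\right)dx=1-\frac{2\alpha_s}{3\pi},\qquad
C_3=\frac16\int_0^1\left(F_3^{\bar\nu p}+F_3^{\nu p}\right)dx=1-\frac{\alpha_s}{\pi}.
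\end{equation}

It remains to calculate the scalar amplitude at tree level. The current is $(k_1-k_2)^\mu$, so the spin-one projection is the average with the weight $3\,\bm n\cdot\bm H/m$. The seagull graph does not depend on $\bm n$ and drops out. The numerator of the $c_d$ term is $-4\,(k_1\cdot\epsilon^*)(k_2\cdot\ell)$. The azimuthal averages $\langle|\bm n\cdot\bm e_\pm|^2\rangle=-\langle(\bm n\cdot\bm e_+)(\bm n\cdot\bm e_-)\rangle=2x\bar x$ then give the last two columns of Table~\ref{tab:N}.

\section{Total cross section}

Collecting the contributions of Section~\ref{sec:background}, we obtain
\begin{align}
T_{0\pm}&=b+\left(\frac a2\,C_1\mp\frac b6\,C_3\right)(1-r)\,I,\label{eq:T1}\\
T_{00}&=\frac1{2\sqrt r}\Big\{(1+r)\,b+(1-r)\,a\left[C_1+C_S(I_1-I_2)\right]\Big\},\label{eq:T2}\\
T_{\pm\mp}&=\frac m{\sqrt s}\left\{n_{\pm\mp}+a\left[\frac{C_1}2I_2+C_SI_1-\frac{1-r}r\right]\pm\frac b6\,C_3\,(2+I_2)\right\},\label{eq:T3}\\
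T_{\pm0}&=\frac m{m_W}\left\{n_{\pm0}+a\left[\frac{C_1}2I_1+C_SI_2-\frac{1-r}r\right]\pm\frac b6\,C_3\,(2-I_1)\right\},\label{eq:T4}
\end{align}
where $C_S=2\alpha_s/(3\pi)$. Only the first two lines apply to a pseudoscalar meson. Together with the $J\geq2$ part of~\eqref{eq:Anu}, these amplitudes also give the angular distributions. At leading power, \eqref{eq:split} becomes
\begin{equation}\label{eq:LP}
\sigma_{\rm LP}=\frac{\sigma_0}3\,r^2(1-r)\sum_{h=\pm}\left(|T_{0+}|^2+|T_{0-}|^2+|T_{00}|^2\right).
\end{equation}
Unlike~\eqref{eq:epa}, this does not vanish with the meson mass. In particular, $\sigma(W\pi)/\sigma(W\rho)\simeq f_\pi^2/f_\rho^2$.

Two limits provide checks. First, the residue at the $Z$ pole gives
\begin{equation}\label{eq:width}
\Gamma(Z\to W^-M^+)=\frac{g^4s_W^2c_W^2|V|^2f^2}{384\pi\,m_Z}\sum_\lambda|T_{0\lambda}|^2,
\end{equation}
where the amplitudes are taken at $a=1$, $b=-s_W^2/c_W^2$ and $r=c_W^2$. For $\alpha_s=0$ the sum equals
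\begin{equation}
\frac{s_W^4}{2c_W^4}\left(\frac32+\frac32\,s_W^2+\frac{227}{180}\,s_W^4+\dots\right),
\end{equation}
in agreement with the tree-level width of~\cite{gkn}. For $\alpha_s=0.118$ the sum grows from 0.0789 to 0.0820. The QCD correction to $Z\to W\pi$ and $Z\to W\rho$ is thus $+3.9\%$.

Second, for $s\to\infty$ we have $I_1-I_2\to1$ and $T_{00}\to(a+b)/(2\sqrt r)$, so that
\begin{equation}\label{eq:high}
\sigma_{\rm LP}\to\frac{\sigma_0\,r}{48}\,\frac{1+4s_W^4}{c_W^4}
=\frac{G_F|V|^2f^2}{\sqrt2}\;\sigma(e^+e^-\to W_L^+W_L^-).
\end{equation}
The prefactor is the squared mixing angle between the pion and the Goldstone boson absorbed by the $W$, as expected from~\cite{susskind}. This tests the relative sign of~\eqref{eq:cancel} and~\eqref{eq:Tq}. It also shows that the background falls as $1/s$, and not as $1/s^2$ as was estimated in~\cite{alikhanov}.

For unpolarized vector mesons, even the collinear logarithm in the total cross section differs from~\eqref{eq:epa}. For $\kappa\lambda=0+$, the pole term of~\eqref{eq:fractions} contributes $y_0\bar y/[r(y+y_0)]$ to $\mathcal A$. Its $J=1$ projection is $3y_0(L-\frac32)/r$, and it interferes with~\eqref{eq:T1}. No other $J=1$ projection produces a logarithm at order $m^2$ in the cross section. Therefore
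\begin{equation}\label{eq:log}
\sigma=\sigma_{\rm LP}+\sigma_0\,\frac{m^2}{2s}\,\frac{1+r^2+4r^2\,{\rm Re}\,T_{0+}|_{h=+}}{1-r}\,L+\dots,
\end{equation}
where the dots are power corrections without the neutrino-pole logarithm. The extra term depends on the annihilation amplitude, so it cannot be absorbed into a universal neutrino distribution.

\section{Numerical results}\label{sec:numerics}

We use $G_F=1.1664\times10^{-5}$~GeV$^{-2}$, $m_W=80.37$~GeV, $m_Z=91.188$~GeV, $\Gamma_Z=2.495$~GeV, $\alpha_s=0.118$, $|V_{ud}|=0.974$, $|V_{cs}|=0.975$, $m_\rho=775$~MeV and $m_{D_s^*}=2112$~MeV~\cite{pdg}. The constants $f_\pi=130.4$~MeV and $f_\rho=212\pm4$~MeV are extracted from data~\cite{gkn}. For $D_s^*$ we take 240~MeV, the lower of the two values used in~\cite{alikhanov}. Table~\ref{tab:num} follows by substitution into the formulae above.

\begin{table}[t]
\centering
\caption{Cross sections in ab for one charge state. Multiplying by 20 gives the number of $W^\mp M^\pm$ events in 10~ab$^{-1}$. The symbol $\rho_T$ denotes a transversely polarized meson. The first three rows list dimensionless intermediate quantities.}
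\label{tab:num}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|c}\hline
&$\sqrt s=m_Z$&125 GeV&240 GeV\\ \hline
$I$&1.129&1.468&2.129\\
$\sum_{h,\lambda}|T_{0\lambda}|^2$&14.22&0.704&2.025\\
$\Phi$ for the $\rho$ meson&7.96&9.45&11.16\\ \hline
$W\pi$, total~\eqref{eq:LP}&9.3&0.34&0.11\\
$W\rho$, total~\eqref{eq:LP}&24.5&0.90&0.29\\
$W\rho$, resonant~\eqref{eq:sigmaG}&0.049&0.012&0.0025\\
$W\rho$, EPA~\eqref{eq:epa}&0.095&0.015&0.0026\\ \hline
$W\rho_T$, total&0.054&0.0115&0.00250\\
$W\rho_T$, resonant&0.041&0.0108&0.00246\\ \hline
$WD_s^*$, resonant~\eqref{eq:sigmaG}&0.28&0.085&0.020\\
$WD_s^*$, EPA~\eqref{eq:epa}&0.71&0.11&0.021\\ \hline
\end{tabular}
\end{table}

At the $Z$ pole, 100~ab$^{-1}$ corresponds to about 4900 $W\rho$ and 1900 $W\pi$ events. The size of these rates is already implied by the branching ratios of~\cite{gkn}. The resonant waves account for only about 10 of the $W\rho$ events. Away from the pole the total cross section still exceeds~\eqref{eq:epa} by a factor of 60 at 125~GeV and 110 at 240~GeV. Observing $W\rho$ production would therefore not by itself demonstrate the Glashow resonance.

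There are two ways to enrich the resonant part. The first is to select transverse mesons, whose decay $\rho\to\pi\pi$ has a different angular distribution from that of longitudinal ones. The resonant share of the transverse rate is 75\%, 94\% and 98\% at the three energies. This sample is small, and we have not studied whether it can be isolated in a detector.

The second is to accept heavier hadronic states, since $\sigma_G/\sigma_{\rm LP}$ grows roughly as $m^2$. At 125~GeV with $m_{\max}=10$~GeV, \eqref{eq:jet} gives
\begin{equation}
\sigma_G^{\rm jet}\simeq0.10~\text{fb}.
\end{equation}
This is about 2000 events of both charges in 10~ab$^{-1}$, compared with 0.3--6 events in the exclusive channels of~\cite{alikhanov}. The same replacement of $|V|^2f^2$ in~\eqref{eq:LP} gives about 0.2~fb as a rough estimate of the $J=1$ background. In either sample, a pure $J=1$ amplitude gives a distribution quadratic in $\cos\theta$. At this order, a nonzero Legendre moment of degree three or higher therefore signals the resonant waves.

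The dependence on hadronic structure is weak. At tree level, a general distribution amplitude $\phi(x)$ replaces $6x\bar x$ in the quark entries of Table~\ref{tab:N} with $\kappa=0$. For $\phi=6x\bar x\{1+\frac32a_2[5(2x-1)^2-1]\}$, the relative change of $I$ is $0.005\,a_2$, $0.06\,a_2$ and $0.33\,a_2$ at the three energies. For $|a_2|=0.15$ at the electroweak scale, $\sigma_{\rm LP}$ changes by about 0.1\%, 0.6\% and 3\%. The tree-level amplitude $T_{00}$ does not depend on $\phi$ at all, and it alone gives 8~ab for $W\rho$ at the $Z$ pole.

As in~\cite{alikhanov}, the numbers omit photon radiation, other electroweak corrections, the $W$ width and the detector acceptance. These effects will matter in a comparison with data. This is especially so at the $Z$ pole, where the $W$ width is about a fifth of the meson energy.

\section{Conclusions}

The reaction $e^+e^-\to W^-M^+$ splits into two gauge-invariant parts. The waves with $J\geq2$ are determined by the on-shell process $\bar\nu_ee^-\to W^-$. Their cross section~\eqref{eq:sigmaG} gives a precise meaning to the meson analogue of the radiative return proposed in~\cite{alikhanov}. It replaces the leading logarithmic estimate by a result that is exact in the meson mass and in the strong interaction.

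The $J=1$ wave, given by~\eqref{eq:T1}--\eqref{eq:T4}, dominates the production of light mesons by about two orders of magnitude or more at the energies considered. It makes $W\rho$ production much more frequent than~\eqref{eq:epa} suggests and opens the $W\pi$ channel, which has no resonant waves. The same amplitudes give the $O(\alpha_s)$ correction to $Z\to W\pi$ and $Z\to W\rho$.

A collider search for the Glashow resonance should accordingly rely on angular distributions or on the meson polarization. A $W$ boson recoiling against a low-mass jet offers far more resonant events than the exclusive channels considered here, and is the natural candidate for a detector-level study.

\begin{thebibliography}{99}
\bibitem{glashow} S.~L.~Glashow, Phys. Rev. 118 (1960) 316.
\bibitem{icecube} M.~G.~Aartsen et al. (IceCube Collaboration), Nature 591 (2021) 220.
\bibitem{alikhanov_eff} I.~Alikhanov, EPL 129 (2020) 11003; Mod. Phys. Lett. A 35 (2020) 2050101.
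\bibitem{han} T.~Han, Y.~Ma, K.~Xie, Phys. Rev. D 103 (2021) L031301.
\bibitem{bigaran} I.~Bigaran, A.~de~Gouv\^ea, T.~Han, I.~Low, Y.~Ma, Z.~Tabrizi, K.~Xie, arXiv:2610.37756.
\bibitem{alikhanov} I.~Alikhanov, Excitation of the Glashow resonance without neutrino beams, arXiv:2504.02820.
\bibitem{manohar} A.~V.~Manohar, Phys. Lett. B 244 (1990) 101.
\bibitem{gkn} Y.~Grossman, M.~K\"onig, M.~Neubert, JHEP 04 (2015) 101, arXiv:1501.06569.
\bibitem{zwud} An estimate of the QCD corrections to the decay $Z\to Wu\bar d$, arXiv:hep-ph/9609302.
\bibitem{hpzh} K.~Hagiwara, R.~D.~Peccei, D.~Zeppenfeld, K.~Hikasa, Nucl. Phys. B 282 (1987) 253.
\bibitem{imt} G.~Isidori, A.~V.~Manohar, M.~Trott, Phys. Lett. B 728 (2014) 131.
\bibitem{erbl} G.~P.~Lepage, S.~J.~Brodsky, Phys. Rev. D 22 (1980) 2157; A.~V.~Efremov, A.~V.~Radyushkin, Phys. Lett. B 94 (1980) 245.
\bibitem{muller} D.~M\"uller, Phys. Rev. D 58 (1998) 054005, arXiv:hep-ph/9704406; B.~Meli\'c, D.~M\"uller, K.~Passek-Kumeri\v{c}ki, Phys. Rev. D 68 (2003) 014013, arXiv:hep-ph/0212346.
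\bibitem{cft} E.~J.~Schreier, Phys. Rev. D 3 (1971) 980; H.~Osborn, A.~C.~Petkou, Annals Phys. 231 (1994) 311; Y.~S.~Stanev, arXiv:1206.5639; A.~Zhiboedov, arXiv:1206.6370.
\bibitem{sumrules} W.~A.~Bardeen, A.~J.~Buras, D.~W.~Duke, T.~Muta, Phys. Rev. D 18 (1978) 3998; G.~Altarelli, R.~K.~Ellis, G.~Martinelli, Nucl. Phys. B 143 (1978) 521.
\bibitem{susskind} S.~Weinberg, Phys. Rev. D 19 (1979) 1277; L.~Susskind, Phys. Rev. D 20 (1979) 2619.
\bibitem{pdg} S.~Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.
\end{thebibliography}

\end{document}
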